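\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\F}{\mathcal{F}}

\begin{document}

\parindent = 0cm
\parskip = .3cm

\title[Cyclic Quotients and Symmetric Chains]{A Short Proof that Some Quotients of the\\ Boolean Lattice are Symmetric Chain Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Duffus, McKibben-Sanders and Thayer proved that the quotient of the Boolean lattice $B_n$ by a group generated by powers of disjoint cycles is a symmetric chain order. We give a short, self-contained proof. Repeated deletion of the adjacent pairs $01$ from circular binary words yields a rotation-invariant cover of $B_n$ by symmetric chains that overlap only at their ends. Such a cover passes to the quotient by any group of rotations, and removing the repeated ends turns it into a partition.
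\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

All ordered sets in this note are finite, have a least element, and are ranked. We write $r(x)$ for the rank of an element and $r(P)$ for the largest rank in $P$. A chain in $P$ is \emph{symmetric} if its elements have ranks $j, j+1, \ldots, r(P)-j$ for some $j$; its \emph{ends} are its least and greatest elements. A partition of $P$ into such chains is a \emph{symmetric chain decomposition} (SCD), and an ordered set that admits one is a \emph{symmetric chain order} (SCO).

If $G$ is a group of automorphisms of $P$, the \emph{quotient} $P/G$ is the set of orbits $[x]$, where $[x] \le [y]$ means that $x \le \tau(y)$ for some $\tau \in G$. It is ranked by $r([x]) = r(x)$, so symmetric chains of $P$ map to symmetric chains of $P/G$. Our main example is the \emph{Boolean lattice} $B_n$ of subsets of $[n] = \{1, \ldots, n\}$, on which the symmetric group $S_n$ acts. A conjecture of Canfield and Mason \cite{CM} asserts that $B_n/G$ is an SCO for every $G \le S_n$.

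For the group generated by an $n$-cycle, the conjecture was proved by Griggs, Killian and Savage \cite{GKS} when $n$ is prime and by Jordan \cite{J} in general. Duffus, McKibben-Sanders and Thayer \cite{DMT} extended this to groups generated by powers of disjoint cycles. The proofs in \cite{J} and \cite{DMT} discard parts of the Greene-Kleitman SCD \cite{GK}, and then study how its bracketing changes under rotation to show that the remaining chains are symmetric. Hersh and Schilling \cite{HS} treat the $n$-cycle by combining a cyclic bracketing with Lyndon representatives and proving that the resulting lowering map is injective. Dhand \cite{D} shows that $P^n/\mathbb{Z}_n$ is an SCO for every SCO $P$. He encodes necklaces as cyclic compositions, sorts these by the block code of \cite{GKS}, separates periodic from aperiodic codes, and inducts on both the number of beads and the length of a chain.

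We prove the theorem of \cite{DMT} by a single construction in $B_n$ that does not involve the group. For $n \ge 2$ no SCD of $B_n$ is invariant under rotation, since the chain through $\emptyset$ cannot be fixed. We show that invariance becomes possible once chains are allowed to share their ends, and that this is all a quotient needs. The proof requires no Greene-Kleitman decomposition, no canonical rotation of a word, and no analysis of periods or stabilizers.

The closest earlier argument is Dhand's. One round of our construction sorts words in essentially the same way as the block code, which he also applies repeatedly. The deletion step itself is known, with $0$ and $1$ exchanged, as $10$-elimination in the theory of the periodic box-ball system \cite{YYT}. Removal of repeated ends is used by D\"aubel, J\"ager, M\"utze and Scheucher \cite{DJMS} in the opposite direction, to lift Jordan's decomposition from the quotient to $B_n$.

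\section{The Main Results}\label{s:main}

\begin{theorem}[\cite{DMT}]\label{T:cycles}
If $G \le S_n$ is generated by powers of pairwise disjoint cycles, then $B_n/G$ has a symmetric chain decomposition.
\end{theorem}

Call a family of symmetric chains a \emph{near-decomposition} of $P$ if it covers $P$, and any two distinct members that meet have the same ends and no other element in common. We derive Theorem \ref{T:cycles} from three lemmas. The first carries the weight and is proved in Section \ref{S:near}.

\begin{lemma}\label{L:near}
$B_n$ has a near-decomposition whose members are permuted by the cycle $(1 \ 2 \ \cdots \ n)$.
\end{lemma}

\begin{lemma}\label{L:quotient}
If a group $H$ of automorphisms of $P$ permutes the members of a near-decomposition of $P$, then $P/H$ is an SCO.
\end{lemma}

\begin{proof}
Take one chain from each $H$-orbit of members, say $C_1, \ldots, C_m$. Their images $\widehat{C}_1, \ldots, \widehat{C}_m$ are symmetric chains that cover $P/H$. Suppose that $x \in C_i$ and $[x] \in \widehat{C}_j$, where $j \ne i$. Then $x \in \tau(C_j)$ for some $\tau \in H$, and $\tau(C_j) \ne C_i$. So $C_i$ and $\tau(C_j)$ have the same ends, and $x$ is one of them. Hence the images form a near-decomposition of $P/H$. Among the images with a given pair of ends, leave one intact and remove both ends from the others. The result is an SCD.
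\end{proof}

The third lemma is classical. We include its proof, which goes back to \cite{BTK}.

\begin{lemma}\label{L:product}
A product of two SCOs is an SCO.
\end{lemma}

\begin{proof}
SCDs of $P$ and $Q$ partition $P \times Q$ into grids $\{p_0 < \cdots < p_a\} \times \{q_0 < \cdots < q_b\}$ whose least and greatest elements have ranks summing to $r(P \times Q)$. From such a grid remove the symmetric chain
$$(p_0, q_0) < \cdots < (p_a, q_0) < \cdots < (p_a, q_b).$$
The remainder is empty or is a smaller grid of the same kind, so we may repeat.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:cycles}]
Let $G$ be generated by $\sigma_1^{s_1}, \ldots, \sigma_t^{s_t}$, where the $\sigma_j$ are disjoint cycles. After adding cycles of length one, we may assume that their underlying sets $Y_j$ partition $[n]$. The groups $H_j = \langle \sigma_j^{s_j} \rangle$ act independently on the sets $Y_j$, so $[A] \mapsto ([A \cap Y_1], \ldots, [A \cap Y_t])$ is an isomorphism
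\begin{equation}\label{E:factor}
B_n/G \ \cong \ B(Y_1)/H_1 \times \cdots \times B(Y_t)/H_t ,
\end{equation}
where $B(Y)$ is the lattice of subsets of $Y$. Numbering $Y_j$ along $\sigma_j$, we see from Lemmas \ref{L:near} and \ref{L:quotient} that each factor is an SCO. Now apply Lemma \ref{L:product}.
\end{proof}

The theorem covers every group of order two, since a product of $k$ disjoint transpositions is the $k$th power of a $2k$-cycle. Our construction also gives the extension to chain products obtained in \cite{DMT}, from which Dhand's theorem can in turn be deduced \cite{DT}. The few extra lines needed are in Section \ref{S:chain}.

\begin{theorem}[\cite{DMT}]\label{T:chain}
Let $P$ be a product of finite chains, and let $K$ be a group of coordinate permutations that preserves the lengths of the factors and is generated by powers of disjoint cycles. Then $P/K$ has a symmetric chain decomposition.
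\end{theorem}

\section{The Proof of Lemma \ref{L:near}}\label{S:near}

Place $1, \ldots, n$ clockwise around a circle and identify each subset of $[n]$ with its binary word $w = w_1 \cdots w_n$. For $X \subseteq [n]$, an \emph{ascent of $w$ on $X$} is an ordered pair $(x,y)$ such that $x \in X$, $y$ is the next point of $X$ clockwise from $x$, $w_x = 0$ and $w_y = 1$. We say that it \emph{ends at} $y$. Distinct ascents of $w$ on $X$ have no point in common.

Reduce $w$ as follows, beginning with $X_0 = [n]$.
\begin{quote}
As long as $w$ has at least two ascents on $X_i$, let $E_i$ be the set of all of them, and delete their points from $X_i$ to obtain $X_{i+1}$.
\end{quote}
The process stops at a set $X = X_k$, the \emph{core}. Call the list $(E_0, \ldots, E_{k-1})$, which is empty when $k = 0$, the \emph{record} of $w$. The record determines the sets $X_i$ and the letters of $w$ outside the core. Exactly half of those letters are $1$'s.

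We attach symmetric chains to each record. If the core is empty, then $w$ is the only word with its record and has rank $n/2$; we take the chain $\{w\}$. Now let $X \ne \emptyset$. Call $y \in X$ a \emph{start} if $k = 0$, or if $k \ge 1$ and the point just before $y$ in $X_{k-1}$ is not in $X$. There is at least one start, because $X \ne X_{k-1}$ when $k \ge 1$. For each start $y$, let $C_y$ consist of the words that agree with $w$ outside $X$ and that read
$$1^a \, 0^{|X|-a} \qquad (0 \le a \le |X|)$$
on $X$, clockwise from $y$. This chain has ranks $(n-|X|)/2, \ldots, (n+|X|)/2$, so it is symmetric. It depends only on $y$ and the record.

{\bf Claim:} A word $v$ has the same record as $w$ if and only if $v \in C_y$ for some start $y$.

Either condition forces $v$ to agree with $w$ outside $X$, so assume that it does. The ends of $C_y$ are the two such words with no ascent on $X$. Its other members are those with exactly one ascent on $X$, ending at $y$. Thus $v$ lies in some $C_y$ exactly when both of the following hold:
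\begin{description}
 \item[(3.1)] $v$ has at most one ascent on $X$;
 \item[(3.2)] every ascent of $v$ on $X$ ends at a start.
\end{description}
If $k = 0$, then {\bf (3.2)} is automatic and {\bf (3.1)} says that $v$ has the empty record. So let $k \ge 1$. For $i < k$, the pairs in $E_i$ are ascents of $v$ on $X_i$, and any other ascent of $v$ on $X_i$ is disjoint from them. Therefore
\begin{description}
 \item[(3.3)] the ascents of $v$ on $X_i$ are the pairs in $E_i$, together with those ascents $(x,y)$ of $v$ on $X_{i+1}$ for which $x$ is just before $y$ in $X_i$.
\end{description}
Taking $i = k-1$, we see that {\bf (3.2)} holds if and only if $v$ and $w$ have the same ascents on $X_{k-1}$. In that case {\bf (3.3)}, applied to both words, shows in turn that they have the same ascents on $X_{k-2}, \ldots, X_0$. So {\bf (3.2)} says that the reduction of $v$ begins with $E_0, \ldots, E_{k-1}$, and {\bf (3.1)} says that it then stops. This proves the {\bf Claim}.

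Let $\F$ be the family of all chains attached to records. By the {\bf Claim}, $\F$ covers $B_n$, and two distinct members that meet come from the same record. They are then of the form $C_y$ and $C_z$, and have the same ends. They share nothing else, since any other word of $C_y$ determines $y$ through its unique ascent on the core. Thus $\F$ is a near-decomposition. Its definition uses only the cyclic order of $[n]$, so $(1 \ 2 \ \cdots \ n)$ permutes its members. \hfill $\square$

For example, $w = 010011$ has ascents $(1,2)$ and $(4,5)$ on $[6]$. Its core is $\{3,6\}$, both points of which are starts, and
$$C_3 = \{010010 < 011010 < 011011\}, \qquad C_6 = \{010010 < 010011 < 011011\}.$$
The half-turn exchanges these chains. Modulo a group of rotations, their images coincide if the group contains the half-turn, and otherwise share only their ends.

\section{The Proof of Theorem \ref{T:chain}}\label{S:chain}

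The quotient $P/K$ factors as in (\ref{E:factor}). By Lemma \ref{L:product}, we may therefore assume that $P$ has $m$ factors, of lengths $n_1, \ldots, n_m$, and that $K$ is generated by a power of $(1 \ 2 \ \cdots \ m)$. We may also assume that $n = n_1 + \cdots + n_m$ is positive. Cut the circle $[n]$ into consecutive arcs of $n_1, \ldots, n_m$ points, and identify $P$ with the set of words that have the form $1^a 0^b$ on each arc. This preserves order and rank. Since $K$ preserves the lengths, it acts on these words by rotations of the circle.

Let $T$ be the set of first points of the nonempty arcs. A word belongs to $P$ exactly when all of its ascents on $[n]$ end in $T$. Words with the same nonempty record have the same ascents on $[n]$, so a chain attached to such a record is contained in $P$ or disjoint from it. The words of $P$ with the empty record are covered by the chains $C_y$, $y \in T$, attached to that record, and these chains lie in $P$. Hence the members of $\F$ contained in $P$ form a near-decomposition of $P$. They are permuted by $K$, so Lemma \ref{L:quotient} applies. \hfill $\square$

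\end{document}
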